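\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Symmetric Tangles and Infinite Families of Knots\\
with Congruent Kauffman Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanenobu found in 1986 that infinitely many knots can have the same skein
polynomial. Can infinitely many knots have the same Kauffman polynomial
$F(a,x)$? This question is answered here in the affirmative modulo every
integer $m=2^i3^j$, with neither variable specialized. More precisely, we
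construct infinitely many knots that have one and the same skein polynomial,
and whose Kauffman polynomials differ by multiples of $m(a^2-1)$. By
Rudolph's congruence, there are thus infinitely many knots that cannot be
told apart by the skein polynomials of their Whitehead doubles modulo~$2$.
It is also shown that the Kauffman polynomial does not detect split links
modulo any power of~$3$. The proofs use rotationally symmetric tangles whose
powers act as scalars modulo~$m$. The question over the integers is left open.
\end{abstract}

\section{Preliminaries.}

We begin by fixing conventions for link polynomials and for the linear skein
theory of tangles.

\subsection{Link polynomials.}\label{sec:poly}

All link polynomials are normalized to take the value $1$ on the empty link.
We write $P_L(v,z)$ for the skein (HOMFLY) polynomial, $F_L(a,x)$ for the
Kauffman polynomial~\cite{Kau90}, and $Q_L(x)=F_L(1,x)$ for the
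Brandt--Lickorish--Millett--Ho polynomial.

Computations are done with the Dubrovnik polynomial $D(L)\in\Z[v^{\pm1},z^{\pm1}]$
of unoriented framed links. Let $\sigma$ be the crossing whose overpass runs
from bottom left to top right, let $1$ denote two vertical strings, and let
$e$ be a cup placed above a cap. Then $D$ is determined by the rule
\[
\sigma-\sigma^{-1}=z(1-e),
\]
together with a factor $v$ for a positive curl and a factor
$\delta=1+(v-v^{-1})/z$ for a trivial circle. If $L$ has writhe $w$, the
substitution $v=\sqrt{-1}\,a$, $z=-\sqrt{-1}\,x$ turns $v^{-w}D(L)$ into
$\pm F_L(a,x)$, with a sign that depends only on the number of
components~\cite{Lic88}. So for links with equal writhe and equally many
components, a congruence for $D$ modulo $m$, or modulo $m(v^2+1)$, is a
congruence for $F$ modulo $m$, or modulo $m(a^2-1)$, respectively.

For a knot $K$, let $A(K,f)$ be the annulus with core $K$ and framing $f$.
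The \emph{Rudolph polynomial} of $K$ is $\{K\}=P_{\partial A(K,0)}-1$, and
$P_{\partial A(K,f)}-1$ is $\{K\}$ times a power of $v$ depending only on
$f$. Rudolph proved the following~\cite{Rud90}; see also~\cite{Gru09}.

\begin{thm}[Congruence Theorem]\label{thm:rudolph}
For every knot $K$, we have $F_K(v^{-2},z^2)\equiv\{K\}\pmod 2$.
\end{thm}

\subsection{Tangles.}

Put $z=q-q^{-1}$, so that $\delta=(vq-1)(v+q)/\bigl(v(q^2-1)\bigr)$, and let
\[
R=\Z\bigl[v^{\pm1},q^{\pm1},\delta^{\pm1},(q+q^{-1})^{-1}\bigr]\subset\Q(v,q).
\]
The automorphism $q\mapsto-q^{-1}$ of $R$ fixes $v$, $z$ and $\delta$. We
call it \emph{conjugation}. Let $N$ be an indeterminate. Substituting
$q=\exp(t)$, $v=\exp((N-1)t)$ and then $t=0$ defines a ring homomorphism
\[
R\to\Q(N),\quad r\mapsto r^\circ,\qquad
v^\circ=q^\circ=1,\quad z^\circ=0,\quad\delta^\circ=N .
\]
We call $r^\circ$ the \emph{limit} of $r$. It will serve to show that
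certain elements of $R$ are not zero.

Let $\T(k,l)$ be the $R$-module spanned by the framed tangles in
$D^2\times[0,1]$ with $k$ bottom and $l$ top endpoints, modulo the relations
defining $D$. Call a tangle \emph{layered} if it has no closed components
and a diagram in which the arcs have no self-crossings and lie one above
the other. We use the following theorem of Morton and Wassermann~\cite{MW}.

\begin{thm}[Basis Theorem]\label{thm:basis}
The module $\T(k,l)$ is free. A basis is obtained by choosing one layered
tangle for each pairing of the $k+l$ endpoints.
\end{thm}

The product $fg$ is $f$ placed on top of $g$, and $f\otimes g$ is $f$ placed
to the left of $g$. We write $1_k$ for $k$ vertical strings, and $\sigma_i$,
$e_i$, $\cu_i$, $\ca_i$ for $\sigma$, $e$, a cup or a cap in positions $i$
and $i+1$, all other strings being vertical. A \emph{string link} is a
tangle without closed components that joins each bottom point to the
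corresponding top point. The following are isotopies:
\begin{equation}\label{eq:moves}
\sigma\cu=v^{-1}\cu,\qquad \ca_1\sigma_2\cu_1=v,\qquad
\sigma_1\sigma_2\cu_1=\cu_2,\qquad \sigma_2\sigma_1\cu_2=\cu_1 .
\end{equation}
Let $\Delta_k^2$ be the full twist braid on $k$ strings. Turning a tangle
once around the vertical axis gives
\begin{equation}\label{eq:twist}
\Delta_l^2\,f=v^{k-l}f\,\Delta_k^2\qquad\text{for }f\in\T(k,l).
\end{equation}

\subsection{Tangles with two strings.}

The algebra $\T(2,2)$ is commutative, with basis $1,e,\sigma$. We denote the
coordinates of $T\in\T(2,2)$ by $[T]_1$, $[T]_e$ and $[T]_\sigma$, and the
Dubrovnik polynomial of its braid-like closure by $\tr T$. For
$s\in\{q,-q^{-1}\}$, let $s'=-s^{-1}$ be the other of these two elements.
The three elements
\[
p_0=\frac{e}{\delta},\qquad
p_s=\frac{(\sigma-s')(1-p_0)}{s-s'}\quad(s=q,\,-q^{-1})
\]
are orthogonal idempotents with sum $1$, and they form another basis. They
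satisfy $\sigma p_0=v^{-1}p_0$, $\sigma p_s=sp_s$, $\ca p_s=0$ and
$p_s\cu=0$. Conjugation fixes every tangle and exchanges $p_s$ with
$p_{s'}$. Since $(\tr p_q)^\circ=\frac12N(N+1)-1$, we have $\tr p_s\ne0$ for
both values of $s$.

\section{Problem Statement and Previous Results}

Kanenobu constructed infinitely many knots with the same skein polynomial by
twisting two bands in opposite directions~\cite{Kan86}. Forty years later,
no such family is known for the other two-variable polynomial
(see~\cite{Tak22}).

\begin{prob}\label{prob:main}
Are there infinitely many knots with the same Kauffman polynomial?
\end{prob}

Finite families of any size are known, even among $2$-bridge
knots~\cite{Kan91}. Mutants and $3$-rotants~\cite{APR89} give further
coincidences. For infinite families, the available results concern only a
part of the polynomial. Takioka~\cite{Tak22} obtains, for any link and any
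$k$, infinitely many links that share with it the first $k$ coefficient
polynomials of $F$. Kanenobu~\cite{KanII} recently found infinitely many
knots with the same polynomials $P$ and $Q$. The Kauffman polynomial tells
these knots apart, and it also tells apart the knots with equal skein
polynomial found by Matsushima~\cite{Mat26}.

We study Problem~\ref{prob:main} with coefficients reduced modulo an
integer. The model for this is the work of Eliahou and
Fromentin~\cite{EF17} and of Pagel~\cite{Pag20}, who found knots with
trivial Jones polynomial modulo powers of $2$ and of $3$. For the Kauffman
polynomial the reduction modulo $2$ has a meaning of its own, since by
Theorem~\ref{thm:rudolph} it is also the reduction of the Rudolph
polynomial. Gruber~\cite{Gru09} used this fact to compute the degree of the
skein polynomial of Whitehead doubles of algebraic alternating knots, which
answered questions of Kidwell--Stoimenow and of Tripp for these knots.
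Carmi~\cite{Car26} has since treated all prime alternating knots by a
different method. For a general knot one would like to know how much of $F$,
and of its degree, survives the reduction.

Our main result, Theorem~\ref{thm:main}, gives for every $m=2^i3^j$ an
infinite family on which $P$ and $Q$ are constant and the whole polynomial
$F(a,x)$ is constant modulo $m$. The case $m=1$ is the theorem
of~\cite{KanII}.

We keep Kanenobu's idea of twisting two bands in opposite directions. The
bands are arranged so that cutting either one makes the twisting of the
other trivial. This is enough for the skein polynomial. For the Kauffman
polynomial there remain the terms in which one band carries $p_s$ and the
other carries $p_{s'}$. The next two sections provide the means to make
these terms divisible by $m$.

\section{Necklaces on Three Strings.}

Rotational symmetry was used to produce coincidences of link polynomials by
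Anstee, Przytycki and Rolfsen~\cite{APR89}, and cyclic chains of tangles
were used by Traczyk and by Jones; see~\cite{Prz95}. Those authors turn over
or permute parts of a diagram. We shall instead raise a symmetric tangle to
a power.

\begin{defn}\label{def:necklace}
Consider a trivial braid in $D^2\times[0,1]$. Let $\Gamma\subset D^2$ be a
simple closed curve passing through exactly $n\ge2$ of its endpoints, and
number the corresponding strings cyclically along $\Gamma$. For each
$k\in\Z/n$, draw an arc on the cylinder $\Gamma\times[0,1]$, within the
strip between strings $k$ and $k+1$, from height $2/3$ on string $k$ to
height $1/3$ on string $k+1$. Pull the two strings together along this arc,
and insert a tangle $T_k\in\T(2,2)$ where they run parallel. The result,
framed by the cylinder, is the \emph{necklace} $Y(T_1,\ldots,T_n)$.
\end{defn}

A necklace is linear in each argument, and it is a string link if all its
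arguments are. The basis $1,e,\sigma$ looks the same from the front and from
behind, so in the skein module it does not matter from which side of the
cylinder the $T_k$ are read. The \emph{rotation} is the braid that slides
the $n$ points one step along $\Gamma$. Conjugating a necklace by this braid
permutes its arguments cyclically. In particular, $Y(T,\ldots,T)$ commutes
with the rotation.

In this section there are three strings, and $\Gamma$ is the segment through
the three endpoints, closed up by an arc behind them. Up to a power of $v$,
the rotation is $\rho=\sigma_1\sigma_2$. By Theorem~\ref{thm:basis}, the
module $\T(1,3)$ has the basis
\[
f_0=\cu_1,\qquad f_1=\cu_2,\qquad f_2=v^{-1}\sigma_1\cu_2 .
\]
By \eqref{eq:moves} and \eqref{eq:twist}, we have $\rho f_0=f_1$,
$\rho f_1=f_2$, and $\rho^3=v^{-2}$ on this module. Thus $\T(1,3)$ is free of
rank one over $R[\rho]/(\rho^3-v^{-2})$. Every endomorphism that commutes
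with $\rho$ is therefore, in a unique way, an $R$-linear combination of
$1,\rho,\rho^2$.

\begin{lem}\label{lem:three}
Let $B=Y(\sigma^2,\sigma^2,\sigma^2)$. For $n\ge1$, let $B^n$ act on
$\T(1,3)$ as $\alpha_n+\beta_n\rho+\gamma_n\rho^2$.
\begin{enumerate}
\item[(a)] We have $\alpha_n^\circ=1$ and $\beta_n,\gamma_n\in z^2R$, and
$(\beta_n/z^2)^\circ=2n(N-2)$.
\item[(b)] If $3^j$ divides $n$, then $\beta_n,\gamma_n\in3^jR$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The skein relation gives $\sigma^2=1+z\tau$ with $\tau=\sigma-v^{-1}e$.
Put $\tau_1=\tau\otimes1_1$, $\tau_2=\rho\tau_1\rho^{-1}$ and
$\tau_3=\rho\tau_2\rho^{-1}$. Expanding in the three arguments gives
\begin{equation}\label{eq:B}
B=1+z(\tau_1+\tau_2+\tau_3)+z^2(\tau_2\tau_1+\tau_3\tau_2+\tau_1\tau_3)
+z^3Y(\tau,\tau,\tau).
\end{equation}
Directly from the relations,
\begin{align*}
\tau_1f_0&=v^{-1}(1-\delta)f_0,\\
\tau_1f_1&=vf_2-v^{-1}f_0,\\
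\tau_1f_2&=v^{-1}f_1+zf_2-(zv^{-2}+v^{-3})f_0 .
\end{align*}
Hence $\tau_2f_0=zf_0-(z+v^{-1})f_1+vf_2$ and $\tau_3f_0=vf_1-vf_2$. As
$v-v^{-1}-z=z(\delta-2)$, we get
\[
(\tau_1+\tau_2+\tau_3)f_0=\bigl(z+v^{-1}(1-\delta)\bigr)f_0+z(\delta-2)f_1 .
\]
In the limit, $\tau_1$ sends $f_0,f_1,f_2$ to $(1-N)f_0$, $f_2-f_0$,
$f_1-f_0$, and $\tau_2,\tau_3$ are obtained by shifting the indices
cyclically. So the limit of $(\tau_2\tau_1+\tau_3\tau_2+\tau_1\tau_3)f_0$ is
\[
(1-N)(f_2-f_1)+\bigl((2-N)f_2-f_0\bigr)+(f_2-f_1)
=-f_0+(N-2)f_1+(4-2N)f_2 .
\]
Applying \eqref{eq:B} to $f_0$ now proves (a) for $n=1$. The general case
follows from the binomial theorem.

(b) Modulo $3$ we have
$(\alpha_1+\beta_1\rho+\gamma_1\rho^2)^3\equiv
\alpha_1^3+v^{-2}\beta_1^3+v^{-4}\gamma_1^3$, which is a scalar. If an
element is congruent to a scalar modulo $3^k$ with $k\ge1$, its cube is
congruent to a scalar modulo $3^{k+1}$. The claim follows by induction.
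\end{proof}

Bending the third top endpoint down to the right identifies $\T(1,3)$ with
$\T(2,2)$, and sends $f_1$, $\rho f_1$, $\rho^2f_1$ to $1$, $v^{-1}\sigma$,
$v^{-2}e$. So $B^nf_1$ becomes a string link $S_n$ with
\begin{equation}\label{eq:S}
S_n=\alpha_n+v^{-1}\beta_n\,\sigma+v^{-2}\gamma_n\,e .
\end{equation}
This already gives a first result. For the Jones polynomial, examples over
the integers are due to Eliahou, Kauffman and Thistlethwaite~\cite{EKT03}.

\begin{thm}\label{thm:split}
For every $j$ there is a non-split link with two components whose Kauffman
polynomial is congruent modulo $3^j$ to that of a split link.
\end{thm}

\begin{proof}
Let $L_n$ be the closure of $S_n$, and let $J_n$ be the closure of $eS_n$.
Then $J_n$ is a knot. One component of $L_n$ comes from string $1$ of $B^n$,
and the other from strings $2$ and $3$. Both are unknotted, because erasing
one string of $B^n$ leaves the braid $\sigma^{2n}$. Any two strings of $B^n$
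contribute $2n$ to the writhe if they are oriented alike, and $-2n$
otherwise. Hence both $L_n$ and $J_n$ have writhe $-2n$. If $3^j$ divides
$n$, then \eqref{eq:S} and Lemma~\ref{lem:three} give
\[
D(L_n)\equiv\alpha_n\delta^2\equiv D(J_n\sqcup\bigcirc)\pmod{3^jR}.
\]
By Lemma~\ref{lem:descent} below, this is a congruence of Laurent
polynomials in $v$ and $z$.

Put $n=3^j$, and suppose that $L_n$, $L_{2n}$ and $L_{3n}$ are all split.
Then they are trivial links. The algebra
$E=\Q(v,q)[\rho]/(\rho^3-v^{-2})$ is a field of degree three over $\Q(v,q)$.
Applying an element of $E$ to $f_1$, bending and closing defines a linear
form $\ell$ on $E$. For $C=v^{2n}B^n\in E$ we have $\ell(C^k)=\delta^2$ for
$k=0,1,2,3$. Since $\beta_n\neq0$, the element $C$ is not a scalar, so
$C-1$, $C(C-1)$ and $C^2(C-1)$ form a basis of $E$. The form $\ell$ vanishes
on this basis, which contradicts $\ell(1)=\delta^2$.
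\end{proof}

\begin{lem}\label{lem:descent}
Let $d\in\Z[v]$ be a product of powers of $2$, $3$ and $v^2+1$. If
$g\in\Z[v^{\pm1},z^{\pm1}]$ is divisible by $d$ in $R[z^{-1}]$, then it is
divisible by $d$ in $\Z[v^{\pm1},z^{\pm1}]$.
\end{lem}

\begin{proof}
The ring $R[z^{-1}]$ arises from the factorial ring
$R_1=\Z[v^{\pm1},q^{\pm1},z^{-1}]$ by inverting $vq-1$, $v+q$ and $q^2+1$.
None of these has a prime factor in common with $d$, so $d$ divides $g$ in
$R_1$. Finally, $R_1$ is free over $\Z[v^{\pm1},z^{\pm1}]$ with basis $1,q$.
\end{proof}

For the main construction we combine $S_n$ with its mirror image.

\begin{prop}\label{prop:T}
For every $j\ge0$ there is a string link $T$ with two strings such that
$[T]_1^\circ=1$ and $[T]_e^\circ=[T]_\sigma^\circ=0$, and such that
$[T]_\sigma$ is a non-zero multiple of $3^j(v^2+1)$ in $R[z^{-1}]$.
\end{prop}

\begin{proof}
Let $S=S_n$ with $n=3^j$, and put $b=[S]_1$ and $c=[S]_\sigma$. Let $\bar S$
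be obtained from $S$ by switching all crossings, and let $T=S\bar S$. Let a
bar also denote the automorphism $v\mapsto v^{-1}$, $q\mapsto q^{-1}$ of
$R$. It sends $z$ to $-z$ and does not affect limits. Modulo $Re$ we have
$\bar S=\bar b+\bar c\,\sigma^{-1}$ and $\sigma^{-1}=\sigma-z$. Therefore
\[
[T]_\sigma=c\,\bar b+b\,\bar c .
\]
By \eqref{eq:S} and Lemma~\ref{lem:three}, the coordinates of $T$ have the
stated limits, $[T]_\sigma$ is divisible by $3^j$, and
$([T]_\sigma/z^2)^\circ=4n(N-2)\ne0$.

It remains to treat the prime $v^2+1$. The defining relations are preserved
if we replace $(v,z)$ by $(-v,-z)$ and give each crossing a factor $-1$. So
if $S$ has a diagram with $k$ crossings, then
\[
b(-v,-z)=(-1)^kb(v,z),\qquad c(-v,-z)=(-1)^{k+1}c(v,z).
\]
Modulo $v^2+1$ we have $v^{-1}\equiv-v$. Hence $\bar b\equiv(-1)^kb$ and
$\bar c\equiv(-1)^{k+1}c$, and so $[T]_\sigma\equiv0$.
\end{proof}

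\section{Necklaces around a Band.}

We now pass to four strings, and regard the first two as the edges of a
band. Fix $s\in\{q,-q^{-1}\}$. The module that governs the remaining terms
of the Kauffman polynomial is
\[
M=(p_{s'}\otimes1_2)\,\T(2,4)\,p_s .
\]
Every element of $\T(4,4)$ that commutes with $\sigma_1$ and $e_1$ acts on
$M$. This applies to $\sigma_3$, to $e_3$, and to the braid
$X=\sigma_2\sigma_1^2\sigma_2$, in which string $3$ goes once around the
band. Put
\[
y=(p_{s'}\otimes1_2)\,\cu_2\,p_s\in M,\qquad
\varepsilon=vs^{-2}\sigma_3X .
\]

\begin{lem}\label{lem:M}
The module $M$ is spanned by $y$ and $\sigma_3y$. On $M$ we have $e_3=0$,
$\sigma_3^2=1+z\sigma_3$ and $\varepsilon^2=1$. Moreover,
$\varepsilon y=v^{-1}\sigma_3y$.
\end{lem}

\begin{proof}
For $f\in\T(2,2)$ we have
$(p_{s'}\otimes1_2)(f\otimes\cu)p_s=(p_{s'}fp_s)\otimes\cu=0$. Hence
$e_3M=0$, and $\sigma_3-\sigma_3^{-1}=z$ on $M$.

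Of the $15$ pairings of the endpoints, seven join the two bottom points, or
the top points $1$ and $2$, or the top points $3$ and $4$. We represent each
of these by a layered tangle in which the arcs in question have no
crossings. Such a tangle contributes zero to $M$. The other eight pairings
are represented by the layered tangles
$\sigma_1^{k_1}\sigma_3^{-k_2}\cu_2\,\sigma^{k_3}$ with
$k_1,k_2,k_3\in\{0,1\}$. These contribute multiples of $y$ and of
$\sigma_3^{-1}y=\sigma_3y-zy$.

Next, $\sigma_1^{-2}$ acts on $M$ as $s^2$. Since
$X=\sigma_1^{-2}\Delta_3^2$, equation~\eqref{eq:twist} applied to
$\cu_2\in\T(1,3)$ gives $Xy=v^{-2}s^2y$. This is the formula for
$\varepsilon y$. Since $(\sigma_3X)^2=\sigma_1^{-2}\Delta_4^2$, the same
equation shows that $(\sigma_3X)^2$ acts on $M$ as $v^{-2}s^4$. Hence
$\varepsilon^2=1$.
\end{proof}

To close up the four strings we use the tangles
\[
H=\ca_1\sigma_2\sigma_3^2\sigma_2\in\T(4,2),\qquad
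U=(H\otimes1_2)(1_2\otimes\cu_2\cu_1)\in\T(2,4).
\]
In $H$, the left pair of strings ends in a hook around the right pair. The
tangle $U$ is $H$ with its bottom points $3$ and $4$ bent upwards. A
crossing or a cap can be slid through the hook, and a crossing can be slid
along the two nested cups $\cu_2\cu_1$. This gives
\begin{equation}\label{eq:hook}
H\sigma_3=\sigma H,\qquad \ca H=\ca\otimes\ca,\qquad \sigma_3U=\sigma_1U .
\end{equation}
Define an element $u\in M$ and a linear form $\eta\colon M\to R$ by
\[
u=(p_{s'}\otimes1_2)\,U\,p_s,\qquad Hf=\eta(f)\,p_s .
\]

\begin{lem}\label{lem:hook}
The module $M$ is free with basis $y,\varepsilon y$. We have $\eta(u)=0$ and
$\eta(\varepsilon u)\ne0$.
\end{lem}

\begin{proof}
We first show that $\eta(y)\ne0$. The braid $\sigma_2\sigma_3^2\sigma_2$ is
$\sigma_3^{-2}$ times the full twist on strings $2,3,4$. So
\eqref{eq:twist} and \eqref{eq:moves} give
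\[
H\cu_2=v^{-2}\sigma^{-2},\qquad
H\sigma_1\cu_2=\ca_1\sigma_2\sigma_3^2\cu_1=v\sigma^2 .
\]
The tangle $He_1\cu_2=H\cu_1$ consists of two vertical strings encircled by
a ring. It multiplies $p_s$ by some $h\in R$, and $h^\circ=N$ because
crossing changes have no effect in the limit. Now
$(s'-s)p_{s'}=\sigma-s+(s-v^{-1})e/\delta$, and therefore
\begin{align*}
(s'-s)\,\eta(y)&=vs^2-v^{-2}s^{-1}+(s-v^{-1})\,h/\delta\\
&=(s-v^{-1})\bigl(vs+1+(vs)^{-1}+h/\delta\bigr).
\end{align*}
For $s=q$ the last factor has limit $4$. So $\eta(y)\neq0$ for $s=q$, and by
conjugation also for $s=-q^{-1}$.

It follows that $p_sH(p_{s'}\otimes1_2)\ne0$ for both values of $s$.
Exchanging $s$ with $s'$ and bending two endpoints upwards, which is an
invertible operation, we obtain $u\ne0$.

By \eqref{eq:hook}, we have $\sigma_3u=s'u$, and
$\eta(\sigma_3f)=s\,\eta(f)$ for all $f\in M$. Hence $\eta(u)=0$. So $u$ and
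$y$ are linearly independent, and the two generators in Lemma~\ref{lem:M}
form a basis. Over $\Q(v,q)$, the eigenvector $u$ must then equal
$\lambda(y+s'\sigma_3y)$ for some $\lambda\ne0$. Thus
$\varepsilon u=\lambda(v^{-1}\sigma_3y+s'vy)$, and
\[
\eta(\varepsilon u)=\lambda\,\eta(y)\,(sv^{-1}-vs^{-1})\ne0 .\qedhere
\]
\end{proof}

From now on, necklaces are formed with the following curve $\Gamma$ through
the points $3$ and $4$. It leaves point $3$, passes behind points $2$ and
$1$, returns in front of points $1,2,3$ to point $4$, and goes straight back
to point $3$. Up to a power of $v$, its rotation is $\sigma_3X$. The band
runs inside the cylinder, so these necklaces commute with $\sigma_1$ and
$e_1$, and act on $M$.

\begin{prop}\label{prop:W}
Let $T\in\T(2,2)$ satisfy $[T]_1^\circ=1$,
$[T]_e^\circ=[T]_\sigma^\circ=0$ and $[T]_\sigma\ne0$. Let $i\geq0$ and
$W=Y(T,T)^{2^i}$. Then $\eta(Wu)$ is a non-zero element of
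$2^i\,[T]_\sigma R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hook}, $M$ is free of rank one over
$R[\varepsilon]/(\varepsilon^2-1)$. So every endomorphism that commutes with
$\varepsilon$ has the form $\alpha+\beta\varepsilon$ with unique
$\alpha,\beta\in R$. We expand $Y(T,T)$ in the basis $1,e,\sigma$, and group
each term with its rotated image. Each group commutes with $\varepsilon$.
\begin{itemize}
\item The term $Y(1,1)$ is the identity.
\item The group $Y(e,1)+Y(1,e)$ acts as $e_3+\varepsilon e_3\varepsilon=0$.
\item In $Y(e,e)$, the string that starts at the bottom point $k+1$ of
$\Gamma$ turns back twice and ends at the top point $k-1$, without any
crossing on the cylinder. So $Y(e,e)$ is a rotation by two steps, and acts
as a scalar.
\item The group $Y(\sigma,1)+Y(1,\sigma)$ acts as
$\sigma_3+\varepsilon\sigma_3\varepsilon$. By Lemma~\ref{lem:M}, we have
$\sigma_3y=v\varepsilon y$ and
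$\varepsilon\sigma_3\varepsilon y=v^{-1}\varepsilon(y+z\sigma_3y)
=v^{-1}\varepsilon y+zy$. So this group acts as $z+(v+v^{-1})\varepsilon$.
\item The groups $Y(\sigma,e)+Y(e,\sigma)$ and $Y(\sigma,\sigma)$ occur with
the coefficients $[T]_\sigma[T]_e$ and $[T]_\sigma^2$.
\end{itemize}
It follows that $Y(T,T)$ acts as $\alpha+\beta\varepsilon$, where
$\alpha^\circ=1$ and
\[
\beta=[T]_\sigma\bigl((v+v^{-1})[T]_1+r_1[T]_e+r_2[T]_\sigma\bigr)
\]
for some $r_1,r_2\in R$. The second factor has limit $2$. So $\beta$ is a
non-zero multiple of $[T]_\sigma$, and $\beta^\circ=0$.

Squaring replaces $(\alpha,\beta)$ by $(\alpha^2+\beta^2,\,2\alpha\beta)$,
and the limits remain $(1,0)$. Hence $W$ acts as
$\alpha_W+\beta_W\varepsilon$, where $\beta_W$ is a non-zero multiple of
$2^i[T]_\sigma$. By Lemma~\ref{lem:hook}, we get
$\eta(Wu)=\beta_W\,\eta(\varepsilon u)\ne0$.
\end{proof}

\section{Infinite Families of Knots}

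Let $m=2^i3^j$. Take the string link $T$ of Proposition~\ref{prop:T}, and
let $W=Y(T,T)^{2^i}$. For a tangle $f$ with two strings, put
\[
Z(f)=H\,W\,(f\otimes1_2)\,U .
\]
For $k\in\Z$, let $K_k$ be the closure of $\sigma^{-2k}Z(\sigma^{2k})$.

The tangle $U$ joins its two bottom points to each other, its top points $1$
and $4$, and its top points $2$ and $3$. The tangle $W\sigma_1^{2k}$ is a
string link, and $H$ joins strings $1$ and $2$. So $Z(\sigma^{2k})$ consists
of one arc joining the bottom points and one arc joining the top points, and
$K_k$ is a knot. In each of the two twist regions $\sigma^{\pm2k}$, the
strings are oppositely oriented. In particular, the writhe of $K_k$ does not
depend on $k$.

\begin{thm}\label{thm:main}
Let $m=2^i3^j$ with $i,j\geq0$. The knots $K_k$ have the following
properties.
\begin{enumerate}
\item[(a)] They all have the same skein polynomial.
\item[(b)] Their Kauffman polynomials are congruent modulo $m(a^2-1)$. In
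particular, they all have the same polynomial $Q$, and the same Kauffman
polynomial modulo $m$.
\item[(c)] There is a constant $k_0$ such that
$\max\deg_xF_{K_k}=4k+k_0$ for all large $k$. In particular, the $K_k$ with
$k$ large are pairwise distinct.
\end{enumerate}
\end{thm}

\begin{proof}
We start with two consequences of the isotopy $\ca H=\ca\otimes\ca$. First,
it shows that the bottom arc of $(e\otimes1_2)U$ is an unlinked cap. So
$Z(e)$ is a multiple of $e$, and
\begin{equation}\label{eq:cut1}
(1-p_0)\,Z(p_0)=0 .
\end{equation}
Second, since $W$ commutes with $f\otimes1_2$, we have
$\ca Z(f)=(\ca f\otimes\ca)WU$. Hence
\begin{equation}\label{eq:cut2}
p_0\,Z(f)=0\qquad\text{whenever }\ca f=0 .
\end{equation}

(a) This is Kanenobu's argument~\cite{Kan86}. In the skein theory of $P$
over $\Q(v,z)$, the algebra of two oppositely oriented strings has the basis
$1,e$. It splits into the idempotent multiple $p_0$ of $e$ and its
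complement $p_1=1-p_0$. The full twist $\sigma^2$ equals $p_0+\theta p_1$,
where $\theta$ is a power of $v$ that does not depend on which string points
upwards. Equations \eqref{eq:cut1} and \eqref{eq:cut2} were derived from
isotopies, so they hold in this theory too. Therefore
\[
(p_0+\theta^{-k}p_1)\,Z(p_0+\theta^kp_1)=p_0Z(p_0)+p_1Z(p_1),
\]
which does not depend on $k$.

(b) We return to the Dubrovnik polynomial, and insert
$\sigma^{2k}=v^{-2k}p_0+q^{2k}p_q+q^{-2k}p_{-1/q}$ and its inverse into
$D(K_k)=\tr\bigl(\sigma^{-2k}Z(\sigma^{2k})\bigr)$. Of the nine terms, the
three with two equal idempotents have a sum $G_0$ independent of $k$. The
four that contain $p_0$ exactly once vanish by \eqref{eq:cut1} and
\eqref{eq:cut2}. Thus
\begin{equation}\label{eq:family}
D(K_k)=G_0+q^{-4k}G_q+q^{4k}G_{-1/q},\qquad
G_s=\tr\bigl(p_sZ(p_{s'})\bigr).
\end{equation}
In the notation of the previous section,
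$p_sZ(p_{s'})=Z(p_{s'})p_s=HWu=\eta(Wu)\,p_s$. So $G_s=\eta(Wu)\tr p_s$. By
Propositions~\ref{prop:T} and~\ref{prop:W}, both $G_q$ and $G_{-1/q}$ are
non-zero multiples of $m(v^2+1)$ in $R[z^{-1}]$. By
Lemma~\ref{lem:descent}, the difference $D(K_k)-D(K_0)$ is divisible by
$m(v^2+1)$ in $\Z[v^{\pm1},z^{\pm1}]$. The writhe is constant, so (b)
follows as explained in Section~\ref{sec:poly}.

(c) The maximal $z$-degree of a Laurent polynomial in $v$ and $z=q-q^{-1}$
is its order of growth at $q=\infty$, as a rational function of $q$ over
$\Q(v)$. Since $G_{-1/q}\ne0$, the last term of \eqref{eq:family} dominates
for all large $k$. Its order of growth is $4k$ plus a constant.
\end{proof}

The Congruence Theorem carries this result over to annular surfaces and
their boundary links.

\begin{cor}\label{cor:doubles}
There are infinitely many knots with the same skein polynomial and the same
Rudolph polynomial modulo $2$. For each framing and each sign of the clasp,
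the Whitehead doubles of these knots have the same skein polynomial
modulo~$2$.
\end{cor}

\begin{proof}
Take $m=2$ in Theorem~\ref{thm:main} and apply Theorem~\ref{thm:rudolph}.
The polynomial $\{K\}$ determines $P_{\partial A(K,f)}$, as recalled in
Section~\ref{sec:poly}. At a crossing of the clasp of the $f$-twisted
Whitehead double, switching gives the unknot and smoothing gives
$\partial A(K,f)$. So the skein relation yields the second statement.
\end{proof}

The argument of~\cite{Gru09} bounds $\max\deg_z\{K\}$ from below by twice
the $x$-degree of $F_K$ modulo $2$. Parts (b) and (c) of
Theorem~\ref{thm:main} show how far that degree can fall short of the true
one.

\begin{cor}
For every $m=2^i3^j>1$ there is a sequence of knots on which the maximal
$x$-degree of $F$ tends to infinity, while that of $F$ modulo $m$ is
constant.\qed
\end{cor}

\section{Conclusion}

Modulo $2^i3^j$, the Kauffman polynomial takes a single value on infinitely
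many knots, and the skein polynomial and the polynomial $Q$ can be kept
constant on these knots as well. Modulo $3^j$, it also fails to recognize
split links. Both facts come from skein modules that are free of rank one
over the algebra generated by a rotation, so that a symmetric tangle can act
on them only as a polynomial in that rotation.

These results fall short of solving Problem~\ref{prob:main}. Our knots have
different Kauffman polynomials over the integers; indeed, that is how we
tell them apart. The method also stops at the primes $2$ and $3$, since for
a prime $p\ge5$ the module $\T(1,p)$ has rank greater than $p$. Finally, we
do not claim that the common value in Theorem~\ref{thm:main} is that of the
unknot. The existence of a non-trivial knot with $\max\deg_xF_K=0$, a point
raised in~\cite{Gru09}, is not decided here, even modulo~$2$.

\begin{thebibliography}{99}

\bibitem{APR89}
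R.~P. Anstee, J.~H. Przytycki and D. Rolfsen. Knot polynomials and
generalized mutation. \emph{Topology Appl.} \textbf{32} (1989), 237--249.

\bibitem{Car26}
A. Carmi. The canonical genus of Whitehead doubles of prime alternating
knots. arXiv:2612.18069, 2026.

\bibitem{EF17}
S. Eliahou and J. Fromentin. A remarkable 20-crossing tangle.
\emph{J. Knot Theory Ramifications} \textbf{26(14)} (2017);
arXiv:1610.05560.

\bibitem{EKT03}
S. Eliahou, L.~H. Kauffman and M.~B. Thistlethwaite. Infinite families of
links with trivial Jones polynomial. \emph{Topology} \textbf{42} (2003),
155--169.

\bibitem{Gru09}
H. Gruber. On knot polynomials of annular surfaces and their boundary links.
\emph{Math. Proc. Camb. Phil. Soc.} \textbf{147} (2009);
arXiv:math/0406106.

\bibitem{Kan86}
T. Kanenobu. Infinitely many knots with the same polynomial invariant.
\emph{Proc. Amer. Math. Soc.} \textbf{97} (1986), 158--162.

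\bibitem{Kan91}
T. Kanenobu. Kauffman polynomials for 2-bridge knots and links.
\emph{Yokohama Math. J.} \textbf{38} (1991), 145--154.

\bibitem{KanII}
T. Kanenobu. Infinitely many knots with the same polynomial invariant, II.
\emph{J. Math. Soc. Japan},
\url{https://www.mathsoc.jp/publication/JMSJ/pdf/JMSJ9541.pdf}.

\bibitem{Kau90}
L.~H. Kauffman. An invariant of regular isotopy.
\emph{Trans. Amer. Math. Soc.} \textbf{318} (1990), 417--471.

\bibitem{Lic88}
W.~B.~R. Lickorish. Polynomials for links.
\emph{Bull. London Math. Soc.} \textbf{20} (1988), 558--588.

\bibitem{Mat26}
Y. Matsushima. On infinite knot families with the same HOMFLYPT polynomial.
arXiv:2610.16017, 2026.

\bibitem{MW}
H.~R. Morton and A.~J. Wassermann. A basis for the Birman--Wenzl algebra.
Manuscript, 1989; revised version arXiv:1012.3116.

\bibitem{Pag20}
G. Pagel. On the modular Jones polynomial. arXiv:2008.00716, 2020.

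\bibitem{Prz95}
J.~H. Przytycki. Search for different links with the same Jones' type
polynomials: ideas from graph theory and statistical mechanics.
\emph{Banach Center Publ.} \textbf{34} (1995); arXiv:math/0405447.

\bibitem{Rud90}
L. Rudolph. A congruence between link polynomials.
\emph{Math. Proc. Camb. Phil. Soc.} \textbf{107} (1990), 319--327.

\bibitem{Tak22}
H. Takioka. Coefficient polynomials of the HOMFLYPT and Kauffman polynomials
of links (in Japanese). Topology Symposium, Mathematical Society of Japan,
2022,
\url{https://www.mathsoc.jp/~topology/topsymp/2022/ts2022Takioka.pdf}.

\end{thebibliography}

\end{document}
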